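\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Arbitrary time-bin modulation of polarization entanglement from one cavity-enhanced down-converter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A birefringent cavity around a type-II down-converter is known to modulate its photon pairs between two Bell states as a function of their arrival-time difference. We show theoretically that the same crystal, in a finite passive resonator, can emit any finite or eventually periodic sequence of two-photon polarization states that exchange symmetry allows. For each such biphoton, and each value of the crystal loss, we find the exact low-gain limit on the pair rate and construct resonators that approach it. For a cycle through all four Bell states, their advantage over any conventional cavity followed by any passive pulse shaper grows without bound as the loss and linewidth decrease. We also show that prescribing entangled states out to $M$ time bins takes at least $2M$ delay lines, and that with a lossless crystal $2M+1$ suffice without discarding a photon.
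\end{abstract}
\maketitle

An optical cavity around a continuous-wave (cw) parametric down-converter concentrates the photon pairs into narrow lines and raises their rate \cite{Ou99}, but it leaves little freedom in the choice of their state. Kuklewicz, Wong, and Shapiro \cite{KWS} found that, with type-II phase matching, a roundtrip birefringence makes the polarization state oscillate between a triplet and the singlet as the arrival-time difference steps through multiples of the roundtrip time $\tau_c$. Resonant sources have since become far brighter \cite{Brecht}, and their output coupling has been optimized for the waveform that a simple cavity emits \cite{Coupling}. More elaborate biphotons have been made with pulse shapers \cite{Shapers}, frequency shifters \cite{Shu}, and cascaded nonlinear media \cite{Riazi}, and all four Bell states have been placed in different parts of one joint spectrum \cite{Vector}. General synthesis methods for linear quantum networks also exist, but they give each cavity mode its own parametric elements \cite{Nurdin}. To our knowledge, it has not been determined which time-bin modulations a single crystal can produce, at what rate, or with how much hardware. We will answer the first two questions exactly, and the third, for finite sequences of entangled states and a lossless crystal, to within one delay line.

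Let a collinear biphoton be post-selected at a 50-50 beam splitter, and let $\psi_m$ be the $2\times2$ matrix of $H$-$V$ amplitudes for the photon in port 1 to arrive $m\tau_c$ after the photon in port 2. Exchange symmetry requires $\psi_{-m}=\psi_m^T$. The triplets are the matrices $I$, $\sigma_x$, and $\sigma_z$, and the singlet is $J=i\sigma_y$. In a simple cavity with roundtrip Jones matrix $U$, the late photon makes $m$ extra roundtrips, so $\psi_m\propto U^m\psi_0$ for $m\ge0$. The powers of $U$ span at most two dimensions, hence at most two Bell states occur. Sending each photon of an unmodulated Bell pair through its own time-dependent wave plate, the reverse of the procedure in Ref.~\cite{Nassar}, does no better: $\psi_{j-k}\propto X_jY_k$ makes $\psi_{m+1}\psi_m^{-1}$ independent of $m$, up to scale. We will instead store the late photon in more than two modes and let its exit paths interfere. Before stating what this achieves, we specify the model.

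The source is one frequency-degenerate type-II crystal, traversed once by a cw pump and treated to first order in the gain. A half-length compensating crystal on each side removes the polarization walk-off of both newborn and recirculating photons. The crystal sits in a stable, passive linear network, the resonator, whose delays are multiples of $\tau_c$. We take $\tau_c$ to exceed the width of the single-pass biphoton; in Ref.~\cite{KWS} these times were 826\,ps and 3.5\,ps. Let $z$ denote a delay by $\tau_c$, and let $T(z)$ and $F(z)$ be the Jones matrices from the crystal's exit to the output beam and back to the crystal's entrance. They are analytic for $|z|<1$, with
\begin{equation}
T^\dagger T+F^\dagger F\le I,\qquad F(0)=0. \label{passive}
\end{equation}
Any external filter or pulse shaper is part of $T$. Each return through the crystal has power transmission $\eta=1-\epsilon$. Loss incurred before a photon first leaves the crystal scales all output rates equally, and is omitted. A \emph{finite} resonator consists of beam splitters, wave plates, and $N$ single-polarization delay lines of duration $\tau_c$, to which all transit times are charged. The cavity of Ref.~\cite{KWS} has $N=2$.

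A photon born in the crystal reaches the output through $G=T(I-\sqrt\eta F)^{-1}=\sum_{\ell\ge0}G_\ell z^\ell$. Summing over birth times gives $\psi_m=\sum_\ell G_{\ell+m}\sigma_xG_\ell^T$, in units of the single-pass amplitude. Because $\sigma_x=VV^T$, where $V$ is the unitary matrix with rows $(1,\pm i)/\sqrt2$, a change of basis at the crystal replaces $\sigma_x$ by $I$. With the notation $\tilde X(z)=X(1/z)$ and $X^\#=\tilde X^T$, we then have
\begin{equation}
\Psi(z)\equiv\sum_m\psi_mz^m=GG^\#. \label{factor}
\end{equation}
Let $s_1\ge s_2$ be the singular values of $\Psi(e^{i\theta})$, let $s_{\max}$ be the supremum of $s_1$, and let $\langle\cdot\rangle$ be the average over $\theta$, i.e., over one free spectral range. The output pair rate, relative to the single-pass rate at the same pump power, is
\begin{equation}
E=\tfrac12\sum_m{\rm tr}\,\psi_m^\dagger\psi_m=\tfrac12\langle s_1^2+s_2^2\rangle .
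\end{equation}

Call $\Psi=\Psi^\#$ a \emph{rational biphoton} if it is rational in $z$ with no poles on $|z|=1$. A finite resonator can emit nothing else. Every rational biphoton has a finite \emph{order} $\nu$, meaning that $D\Psi$ contains no powers above $z^\nu$ for some matrix polynomial $D$ that has degree at most $\nu$ and is invertible for $|z|\le1$. (The common denominator of $\sum_{m>0}\psi_mz^m$ will serve.) Our two results are as follows.

\emph{(i) For $0<\epsilon<1$, the biphoton from any resonator obeys}
\begin{equation}
\begin{gathered}
\epsilon s_{\max}\le1,\\
\langle\ln[(1-\epsilon s_1)(1-\epsilon s_2)]\rangle\ge2\ln(1-\epsilon).
\end{gathered} \label{limit}
\end{equation}
\emph{Conversely, every rational biphoton that obeys both inequalities strictly is emitted, exactly, by a finite resonator whose only loss is that of the crystal.}

\emph{(ii) A resonator that emits $\Psi$ has $N$ at least equal to the rank of the block Hankel matrix $(\psi_{j+k-1})_{j,k\ge1}$. If $\epsilon=0$, $\Psi$ has order $\nu$, and $\det\Psi(\pm1)\ne0$, then a lossless resonator with $N\le2\nu+1$ emits a nonzero multiple of $\Psi$ and delivers every pair to the output beam.}

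By (i), every rational shape $\Psi$ can be produced, and the supremum of its rate is found by scaling $\Psi$ up until (\ref{limit}) is about to fail. The rational shapes include all finite sequences, and all eventually periodic sequences with an exponential envelope. No other unending sequence of Bell states can come from a finite resonator. Indeed, each Bell amplitude of a rational biphoton obeys a linear recurrence in $m$, and the Skolem-Mahler-Lech theorem \cite{Lech} says that the zeros of such a recurrence form an eventually periodic set.

To derive (\ref{limit}) we adapt the Bode-Fano argument of broadband matching \cite{Fano}, which has also been applied to axion searches and quantum memories \cite{FanoUses}. Define $Z=(I-\sqrt\eta F)^{-1}$ and $\rho=(\sqrt\eta I-F)Z$. Then $\rho$ is analytic in the unit disk, $\rho(0)=\sqrt\eta I$, and
\begin{equation}
I-\rho^\dagger\rho=\epsilon Z^\dagger(I-F^\dagger F)Z\ge\epsilon G^\dagger G. \label{defect}
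\end{equation}
Thus $\epsilon\|G\|^2\le1$, which gives $\epsilon s_{\max}\le1$. Jensen's inequality for the analytic function $\det\rho$ gives
\begin{equation}
\langle\ln\det(I-\epsilon G^\dagger G)\rangle\ge\langle\ln|\det\rho|^2\rangle\ge2\ln\eta. \label{jensen}
\end{equation}
H\"older's inequality for Schatten norms, $\|GG^\#\|_k\le\|G\|_{2k}\|G^\#\|_{2k}$, and the arithmetic-geometric mean inequality yield
\begin{equation}
\langle s_1^k+s_2^k\rangle\le\langle{\rm tr}\,(G^\dagger G)^k\rangle,\qquad k=1,2,\ldots \label{holder}
\end{equation}
Multiplying by $\epsilon^k/k$, summing over $k$, and using (\ref{jensen}) completes the proof of (\ref{limit}). Its first inequality is a low-gain counterpart of the limit on repeated noisy squeezing \cite{Schuch}. As $\epsilon\to0$ its second becomes $\langle s_1+s_2\rangle\le2$, a counterpart of the squeezing cost of Ref.~\cite{Idel}.

Both of our constructions start from the following fact, which belongs to the theory of symmetric matrix factorization \cite{Symmetric} and which we prove in the form needed here. \emph{Every $2\times2$ Laurent polynomial $\Phi=\Phi^\#$ equals $PP^\#$ for some $2\times2$ polynomial $P$. If $\Phi$ contains only the powers $|m|\le\nu$, and $\det\Phi(\pm1)\ne0$, then $P$ can be chosen with degree at most $\nu$.} It is enough to find column vectors with $\Phi=pq^\#+qp^\#$, for then $P=(p,q)V$, multiplied if necessary by a power of $z$.

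We first find a vector $w\ne0$ with $w^TJ\Phi J\tilde w=0$. If $\det\Phi\equiv0$, take $J\tilde w$ in the kernel of $\Phi$. Otherwise, $\det\Phi$ is a polynomial in $z+1/z$ whose linear factors are proportional to $(1-az)(1-a/z)$, so $\det\Phi=-\delta\tilde\delta$ for some polynomial $\delta$. Because $\tilde\Phi=\Phi^T$ and $\Phi J\Phi^T=J\det\Phi$, the linear map ${\cal T}q=\Phi J\tilde q/\delta$ on rational vectors squares to the identity. It therefore has an eigenvector, and any eigenvector will serve as $w$, since $q^TJq=0$. Rescale $w$ to have coprime polynomial entries, and choose a polynomial row vector $y$ with $yw=1$. Then $I-wy=J^Ty^Tw^TJ$, so $(I-wy)\Phi(I-wy)^\#=0$. Expanding this identity gives
\begin{equation}
\Phi=pw^\#+wp^\#,\qquad p=\Phi y^\#-\tfrac12w\,(y\Phi y^\#), \label{pw}
\end{equation}
which proves the first assertion.

For the degree bound, change variable to $x=(1-z)/(1+z)$, so that the tilde means $x\to-x$, and multiply $\Phi$ by $(1-x^2)^\nu$. It becomes a polynomial of degree $2\nu$ whose constant and leading coefficients are nonsingular. Its determinant is even in $x$, so it equals $-\delta\tilde\delta$ with $\deg\delta=2\nu$. Consider the polynomial vectors $q$ of degree at most $\nu$ for which $\delta$ divides $\Phi J\tilde q$. If $d_1$ and $d_2$ are the entries of the Smith form of $\Phi$, divisibility imposes at most $4\nu-\sum_j\deg\gcd(\delta,d_j)$ linear conditions. This number is at most $2\nu$, because $\delta$ divides $d_1d_2$, whereas $q$ has $2\nu+2$ coefficients. These $q$ thus form a nonzero space, which $\cal T$ maps into itself. Taking an eigenvector in it, we obtain (\ref{pw}) with polynomials in $x$ and with $\deg w=\nu-k$ for some $k\ge0$.

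The equality $\Phi=pw^\#+wp^\#$ survives the replacement $p\to p-uw$ for any odd polynomial $u$. If $\deg p>\nu+k$, the highest terms of $pw^\#$ and $wp^\#$ must cancel. The leading coefficients of $p$ and $w$ are then parallel, and their degrees differ by an odd number, so such a replacement lowers $\deg p$. Hence we may assume $\deg p\le\nu+k$. Now $f=w^TJp$ obeys $f\tilde f=-\det\Phi$, so it has $2\nu$ roots, all nonzero. Keeping from each pair of opposite roots the one of higher multiplicity leaves at least $\nu$ roots. Thus $f$ has a divisor $h$ of degree $k$ that is coprime to $\tilde h$. There is a unique $u$ of degree below $2k$ with $u\equiv yp$ modulo $h$ and $u\equiv-\tilde y\tilde p$ modulo $\tilde h$, and uniqueness makes it odd. The vector $p-uw=J^Ty^Tf+w(yp-u)$ is divisible by $h$. So $(p-uw)/h$ and $\tilde hw$ are the required pair, each of degree at most $\nu$. Dividing them by $(1+x)^\nu$ gives polynomials in $z$ of degree at most $\nu$, as claimed.

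For a rational biphoton of order $\nu$, the matrix $\Phi=D\Psi D^\#$ has no powers above $z^\nu$ and, by symmetry, none below $z^{-\nu}$. Therefore $\Gamma=D^{-1}P$ solves $\Gamma\Gamma^\#=\Psi$. So does $\Gamma X$ whenever $XX^\#=I$. To finish the proof of (i), we use this freedom twice: to make (\ref{holder}) nearly tight, and to divide the left side of (\ref{jensen}) equally between two polarizations.

Suppose that $\Psi$ obeys (\ref{limit}) strictly, and regard all matrices as functions of $\theta$. For $\kappa>0$, let $A=\Gamma^\dagger\Gamma+\kappa I$ and $B=A^\#$, and let $O$ be the unique positive solution of $O^2AO^2=B$. It is continuous in $\theta$, and uniqueness gives $OO^\#=I$. The matrix $\Lambda=OAO=O^{-1}BO^{-1}$ obeys $\Lambda(-\theta)=\Lambda(\theta)^*$, and $\Lambda^2$ is similar to $AB$. At $\kappa=0$, $AB$ has the same eigenvalues as $\Psi^\dagger\Psi$. The eigenvalues $\lambda_j$ of $\Lambda$, which are even in $\theta$, therefore tend uniformly to $s_j$ as $\kappa\to0$. Fix $\kappa$ so small that the $\lambda_j$ obey (\ref{limit}) strictly.

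Next, let $\Pi$ project onto $(1,i)^T$, so that $\Pi^*=I-\Pi$. For $0<\theta<\pi$ choose a measurable unitary $W$ with $W^\dagger\Lambda W=\lambda_1\Pi+\lambda_2\Pi^*$, and adjust its overall phase so that both of its eigenvalues have nonnegative real parts. Set $W(-\theta)=W(\theta)^*$, so that $WW^\#=I$. Then $W^\dagger\Lambda W$ is diagonal in a fixed basis, and each diagonal entry equals $\lambda_1$ on one half of the circle and $\lambda_2$ on the other.

Both $O$ and $W$ can be replaced by rational matrices without changing $\Psi$. For $X=O$ or $W$, the matrix $Y=(X-I)(X+I)^{-1}$ is bounded and obeys $Y^\#=-Y$. So do the Fej\'er means $Y_n$ of its Fourier series, hence $X_n=(I+Y_n)(I-Y_n)^{-1}$ is rational with $X_nX_n^\#=I$. For $O$, $Y$ is continuous with norm below one, so $O_n\to O$ uniformly. Because $O\Gamma^\dagger\Gamma O=\Lambda-\kappa O^2$, we can fix one of the $O_n$, call it $O'$, with $O'^\dagger\Gamma^\dagger\Gamma O'\le\Lambda$. For $W$, the $Y_n$ are anti-Hermitian, so the $W_n$ are unitary, and they converge to $W$ almost everywhere. Take $G=b\,\Gamma O'W_n$, where $b$ is a scalar rational all-pass function with real coefficients whose zeros cancel all poles in the unit disk. On the circle $b\tilde b=|b|^2=1$. Thus $G$ is causal and stable, $GG^\#=\Psi$, and $G^\dagger G\le W_n^\dagger\Lambda W_n$.

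It remains to find $T$ and $F$, which we do in the manner of Darlington synthesis \cite{Darlington}. The matrix $H=I-\epsilon G^\dagger G$ is rational and positive definite on the circle. By the spectral factorization theorem \cite{Youla}, $H=\rho_0^\dagger\rho_0$, with $\rho_0$ rational, analytic, and invertible for $|z|\le1$. Let ${\cal M}[H]$ be the leading block of the inverse of the Toeplitz matrix $(H_{j-k})_{j,k\ge0}$ of Fourier coefficients. The factorization gives ${\cal M}[H]=[\rho_0(0)^\dagger\rho_0(0)]^{-1}$. We also have ${\cal M}[H]\le{\cal M}[I-\epsilon W_n^\dagger\Lambda W_n]$. The Toeplitz matrices on the right are uniformly positive and converge strongly as $n\to\infty$, so their inverses do too. The limiting symbol is diagonal. Szeg\H{o}'s formula \cite{Szego}, ${\cal M}[g]=\exp(-\langle\ln g\rangle)$ for a positive scalar $g$, then shows that the right side tends to
\begin{equation}
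\exp\!\big(-\tfrac12\langle\ln[(1-\epsilon\lambda_1)(1-\epsilon\lambda_2)]\rangle\big)\,I<I/\eta .
\end{equation}
For large $n$, therefore, $\sqrt\eta\,\rho_0(0)^{-1}$ has a singular-value decomposition $U_1\,{\rm diag}(k_j)\,U_2$ with $k_j<1$. The function
\begin{equation}
\rho=U_1\,{\rm diag}\!\left(\frac{k_j+z}{1+k_jz}\right)U_2\,\rho_0
\end{equation}
is an analytic contraction with $\rho(0)=\sqrt\eta I$, and $\rho^\dagger\rho=H$ on the circle. Invert our earlier definitions by setting
\begin{equation}
F=(\sqrt\eta I-\rho)(I-\sqrt\eta\rho)^{-1},\quad T=G(I-\sqrt\eta F).
\end{equation}
Then $F(0)=0$, and the identity in (\ref{defect}) gives $T^\dagger T+F^\dagger F=I$ on the circle. Every causal, stable, rational isometry can be built from constant unitaries and finitely many unit delays \cite{Vaidyanathan}. Building the column $(T;F/z)$ in this way, and delaying the return path once more, proves (i).

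These resonators do not rely on filtering to shape the biphoton. To see this, count the crystal loss as two more output modes. The enlarged emission matrix has Gram matrix $Z^\dagger(I-\eta F^\dagger F)Z=Z+Z^\dagger-I$, and $Z-I=\sqrt\eta(\sqrt\eta I-\rho)/\epsilon$ has no constant term. Applying (\ref{holder}) with $k=2$ to the enlarged matrix, and then with $k=1$ to $G$, bounds the total rate of pair creation:
\begin{align}
E_{\rm tot}&\le1+\langle{\rm tr}\,(Z-I)^\dagger(Z-I)\rangle\nonumber\\
&=1+\eta\,(2-\langle{\rm tr}\,G^\dagger G\rangle)/\epsilon\nonumber\\
&\le1+(2-\langle s_1+s_2\rangle)/\epsilon .
\end{align}
When the second inequality in (\ref{limit}) is saturated, expanding its logarithms gives $2\epsilon+\epsilon^2\le\epsilon\langle s_1+s_2\rangle+\epsilon^2E/(1-\epsilon s_{\max})$. Hence, as the rate limit is approached, the delivered fraction obeys $\liminf E/E_{\rm tot}\ge1-\epsilon s_{\max}$. For any fixed shape this tends to one as $\epsilon\to0$.

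We turn to (ii). A resonator with $N$ delay lines has $G_\ell={\sf C}{\sf A}^{\ell-1}{\sf B}$ for $\ell\ge1$, with ${\sf A}$ of size $N\times N$. Then $\psi_m={\sf C}{\sf A}^{m-1}\sum_\ell{\sf A}^\ell{\sf B}G_\ell^T$ for $m\ge1$, so the Hankel rank is at most $N$.

For the upper bound, $D$ and $P$ now both have degree at most $\nu$. The recursion $D\Gamma=P$, written in observer form, therefore realizes $\Gamma$ with $2\nu$ state variables. Rotate the columns $g_1,g_2$ of $\Gamma$ through a real angle so that $\langle g_1^\dagger g_1\rangle=\langle g_2^\dagger g_2\rangle$. If ${\rm Re}\langle g_1^\dagger g_2\rangle\ne0$, multiply $g_2$ by $(z-a)/(1-az)$ with $-1<a<1$. This adds one state variable and changes neither $\Psi$ nor the two norms. The factor tends to $\mp1$ almost everywhere as $a\to\pm1$, so some $a$ makes ${\rm Re}\langle g_1^\dagger g_2\rangle$ vanish. The matrix $\langle\Gamma^\dagger\Gamma\rangle$, which is positive definite because $\det\Psi\not\equiv0$, is then proportional to $e^{t\sigma_y}$ for some real $t$. Multiplying $\Gamma$ on the right by the complex orthogonal matrix $e^{-t\sigma_y/2}$, and rescaling, gives a $G$ with $GG^\#\propto\Psi$ and $\langle G^\dagger G\rangle=I$.

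Choose a minimal realization of this $G$, with $N\le2\nu+1$ state variables, in coordinates for which $\sum_\ell{\sf A}^{\dagger\ell}{\sf C}^\dagger{\sf C}{\sf A}^\ell=I$. Then
\begin{equation}
{\sf A}^\dagger{\sf A}+{\sf C}^\dagger{\sf C}=I,\qquad{\sf B}^\dagger{\sf B}+G_0^\dagger G_0=I.
\end{equation}
In each time step, let the $N$ stored modes and two vacuum modes undergo a unitary transformation that extends the isometry $({\sf A};{\sf C})$. A second unitary routes the two orthonormal modes given by the columns of $({\sf B};G_0)$ through the crystal, and its inverse restores the original basis. The first $N$ modes enter the delay lines, and the last two form the output beam. This lossless resonator has emission matrix $G$ and no other exit, which proves (ii).

In particular, suppose that entangled states and their relative rates are prescribed in bins $0,\ldots,M$, with $\psi_m=0$ for $m>M$. The order is $M$, and the Hankel rank is $2M$ because $\det\psi_M\ne0$. Each of $\det\Psi(\pm1)$ is quadratic in the overall phase factor of $\psi_0$, with leading coefficient $\det\psi_0\ne0$. The hypothesis of (ii) thus holds for all but at most four values of that phase, which does not affect time-resolved polarization coincidences. The least $N$ is therefore $2M$ or $2M+1$.

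As an example, consider the biphoton defined for $k\ge0$ and $0<R<1$ by
\begin{equation}
\psi_{2k}=R^k\sigma_z^k,\qquad\psi_{2k+1}=iR^{k+1/2}\sigma_z^k\sigma_x. \label{cycle}
\end{equation}
Its coincidence histogram has the $R^{|m|}$ envelope of an ordinary cavity, but successive bins hold $|HH\rangle+|VV\rangle$, $|HV\rangle+|VH\rangle$, $|HH\rangle-|VV\rangle$, and $|HV\rangle-|VH\rangle$. On the circle, the diagonal entries of $\Psi$ are $(1-R^2)/|1\mp Rz^2|^2$, and
\begin{equation}
\Psi_{12}=-\Psi_{21}^*=\frac{i\sqrt R\,[(1-R)z+(1+R)/z]}{(1-Rz^2)(1+R/z^2)}. \label{offdiag}
\end{equation}
Direct multiplication shows that $GG^\#\propto\Psi$ for
\begin{equation}
G\propto\begin{pmatrix}\dfrac{\cosh\alpha}{1-Rz^2}&\dfrac{iz\sinh\alpha}{1-Rz^2}\\[2ex]\dfrac{iz\sinh\beta}{1+Rz^2}&\dfrac{\cosh\beta}{1+Rz^2}\end{pmatrix},
\end{equation}
where $\sinh(\beta\pm\alpha)=\sqrt R\,[(1-R)^{-1}\pm(1+R)^{-1}]$. Here $\langle G^\dagger G\rangle\propto I$ already, so four delay lines suffice. No fewer will do, because the matrices $\psi_1,\ldots,\psi_4$ are linearly independent, whereas the powers of ${\sf A}$ span at most $N$ dimensions.

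We can now compare with existing sources. For the cavity of Ref.~\cite{KWS}, with output-coupler reflectivity $R_c$, the left side of the second inequality in (\ref{limit}) equals $2\ln\max(\eta,R_c)$. When overcoupled, that cavity is thus already the brightest source of its own biphoton. For other biphotons, a conventional cavity can fall far short. By conventional we mean that the coupler is independent of frequency and polarization, with arbitrary passive shaping optics allowed inside and outside the cavity, so that $\|F\|^2\le R_c$ and $\|T\|^2\le1-R_c$.

Suppose that such a source emits $c$ times the biphoton (\ref{cycle}), at the rate $E=c^2Q$, where $Q=(1+R)/(1-R)$. At the spectral peak we need $cQ\le\sup\|G\|^2\le4/(1-R_c)$. Moreover, $\langle\ln|\det Z|\rangle=0$, because $\det Z$ has no zeros or poles in the disk and equals one at $z=0$. Hence $\langle\ln|\det G|\rangle\le\ln(1-R_c)$. Equation (\ref{offdiag}) gives $\det\Psi\ge|\Psi_{12}|^2$ and $\langle\ln|\Psi_{12}|\rangle=\ln[\sqrt R(1+R)]$, so $c\sqrt R(1+R)\le1-R_c$. Multiplying the two bounds on $c$, we find for every $R_c$ and $\epsilon$ that
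\begin{equation}
E_{\rm conv}\le\frac{4}{\sqrt R\,(1+R)} . \label{conv}
\end{equation}
As $R\to1$, a conventional cavity can at best double the single-pass rate.

Result (i) does much better. For the biphoton (\ref{cycle}) we have $|\Psi_{12}|\le2\sqrt R/|1-R^2z^4|$. It follows that $s_{\max}\le2Q$ and $\langle s_1+s_2\rangle\le2+8K/\pi$, where $K$ is the complete elliptic integral of the first kind with modulus $R^2$. Let $0<\epsilon\le1/Q$ and $c=(3+4K/\pi)^{-1}$. Then $\epsilon cs_{\max}\le2c<1$, and
\begin{equation}
-\sum_j\langle\ln(1-\epsilon cs_j)\rangle\le\frac{\epsilon c\langle s_1+s_2\rangle}{1-2c}\le2\epsilon<-2\ln\eta .
\end{equation}
A finite resonator therefore emits the four-state cycle at the rate
\begin{equation}
E=\frac{Q}{(3+4K/\pi)^2}\sim\frac{\pi^2Q}{4\ln^2Q}\qquad(R\to1). \label{gain}
\end{equation}
The ratio of (\ref{gain}) to (\ref{conv}) is unbounded. For $R=0.999$ and $\epsilon=5\times10^{-4}$, the two formulas give 29 and 2.0.

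In summary, we have shown that one type-II crystal in a passive resonator can emit every rational time-bin modulated biphoton, and we have found the highest rate at which it can emit each one. The results are theoretical and neglect multiple-pair emission. The rate limit holds for lossy resonators, whereas the constructions assume that the auxiliary optics are lossless. Approaching that limit may take many more delay lines than the minimum, and we have not determined the tradeoff between the two. The post-selection can be removed by a known method \cite{Chen}: if two copies of the source are pumped in antiphase and combined on the 50-50 beam splitter, every pair leaves with one photon in each port, in the programmed state $\psi_m$.

\end{document}
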